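# Evolution systems of geometric type and Jordan triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, for any number of components, the *systems of geometric type*
$$u_t=u_{xxx}+3\alpha(u)(u_x,u_{xx})+\gamma(u)(u_x,u_x,u_x)$$
which have a higher symmetry. Up to point transformations, their germs correspond bijectively to *Jordan data*: pairs formed by a Jordan triple system and a subalgebra of an associated Lie algebra. Every such system has commuting symmetries of all odd orders. In the torsion-free case we obtain a rational normal form and infinitely many conservation laws, which proves a conjecture of Meshkov and Sokolov. We also construct continuous families of irreducible integrable systems having both torsion and curvature.

**Contents.**

1. Connections and systems of geometric type
2. Resonances and necessary conditions
3. Lie algebras associated to Jordan triple systems
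4. The classification
5. Commuting flows and conservation laws
6. Systems without torsion
7. Systems with torsion
8. Prospects

**MSC 2020:** Prim.: 37K10, 17C50, Sec.: 37K25, 37K30, 53C35

**Key words:** Jordan triple system, higher symmetry, conservation law, affine connection, symmetric space, quasi-inverse

## Introduction

Scalar integrable evolution equations of low order can be classified by lists. For systems with arbitrarily many components one looks instead for a correspondence with a class of algebraic structures. The model results are those of S. Svinolupov, who related systems of KdV and of modified KdV type to Jordan algebras and Jordan triple systems (cf. [Sv93], [ShS19]). These classes of systems are preserved by linear changes of the unknowns. The *systems of geometric type*
$$u_t=u_{xxx}+3\alpha(u)(u_x,u_{xx})+\gamma(u)(u_x,u_x,u_x),\tag{0.1}$$
with $\alpha(u)$ bilinear and $\gamma(u)$ trilinear, form a class preserved by *all* point transformations. Such a system is a flow of curves in a manifold, and $\alpha$ is an affine connection.

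Svinolupov and V. Sokolov discovered tensorial integrability conditions for (0.1), which were announced without proof in [HSY96]; see also [So17, Section 7.2.3] and [So20]. If the torsion vanishes, the conditions describe a locally symmetric space with a parallel Jordan triple product. A. Meshkov and Sokolov conjectured that every such structure yields a system with infinitely many local symmetries and conservation laws ([MS20, Conjecture 1]). If the torsion does not vanish, the conditions define a generalization of symmetric spaces whose nature is left open in [So17]. Torsion-free examples were constructed in [SS96]. The non-triangular $O(N)$-isotropic vector systems were classified in [MS20], and each of them has zero torsion or zero curvature. The flat examples are related to Bol loops in [So20].

In this work we prove the conjecture and classify the integrable systems (0.1), with no assumption on torsion, curvature, isotropy or irreducibility.

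Chapter 1 attaches a triple product to each system and formulates the conditions (J1)–(J4). These are the conditions of Svinolupov and Sokolov, written in our notation. In Chapter 2 we derive them from a single higher symmetry of arbitrary order (Theorem 2.4). We use the principle of Zakharov and Schulman [ZS80] that interaction coefficients vanish on resonance varieties, and a divisibility argument of the kind used by Sanders and Wang [SW98]. The Jordan identity appears as a residue of the coefficient of degree five. For the modified KdV systems with constant coefficients and a symmetry of order five, this identity was obtained by direct computation in [ShS19].

Chapter 3 prepares a finite-dimensional Lie algebra $\mathfrak g\rtimes\operatorname{der}(V)$ for each Jordan triple system $V$. Our first main result (Theorem 4.3) says that germs of systems satisfying (J1)–(J4) correspond to pairs $(V,\mathfrak k)$, where $\mathfrak k$ is a subalgebra complementary to $V\oplus\operatorname{der}(V)$. The generalized symmetric spaces of [So17] turn out to be local double coset spaces. The argument is in the spirit of the prolongation method of [WE75].

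The second main result (Theorem 5.4) says that (J1)–(J4) imply the existence of commuting symmetries of all odd orders. We construct the modified KdV hierarchy of $V$ by the method of Drinfeld and Sokolov [DS85] (for hermitian symmetric spaces see [AF87]), lift it to a frame bundle, and show that it descends to local flows of curves.

In Chapter 6 we complete the proof of the conjecture (Theorem 6.1) and show that the torsion-free integrable systems are, locally, exactly the systems
$$u_t=u_{xxx}+3\{u_x,y,u_{xx}\}+\tfrac32\{u_x,\{y,u_x,y\},u_x\},\qquad y=u^u,\tag{0.2}$$
where $u^u$ is the quasi-inverse in an arbitrary Jordan triple system (Theorem 6.3). Chapter 7 contains examples with torsion, and Chapter 8 some remaining questions.

**Notation.** The base field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and maps are smooth, resp. holomorphic. $M$ is a connected manifold of finite dimension $N\ge1$. A *Jordan triple system* is a finite-dimensional vector space with a trilinear product $\{a,b,c\}=L(a,b)c$ which is symmetric in $a,c$ and satisfies
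$$[L(a,b),L(c,d)]=L(\{a,b,c\},d)-L(c,\{b,a,d\}).\tag{0.3}$$
We write $a^3=\{a,a,a\}$.

## 1. Connections and systems of geometric type

**1.1. Symmetries and conservation laws.** In a chart, let $u_k$ stand for the $k$-th $x$-derivative of $u$, and let $D$ be the total derivative. A *differential polynomial* is a polynomial in $u_1,u_2,\dots$ whose coefficients are functions of $u$. We give $u_k$ the weight $k$.

An evolution system $u_t=F$ defines a derivation $\partial_F$ of the algebra of differential polynomials, which commutes with $D$ and sends $u$ to $F$. We put $F_*=\sum_k(\partial F/\partial u_k)D^k$. A *symmetry* is a system $u_\tau=S$ with $[\partial_F,\partial_S]=0$, that is, $S_*F=F_*S$. A *conserved density* is a differential polynomial $\rho$ with $\partial_F\rho\in\operatorname{im}D$. The system has *infinitely many conservation laws* if these densities span an infinite-dimensional space modulo $\operatorname{im}D$.

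From now on $F$ is the right-hand side of (0.1). A *higher symmetry* is a symmetry
$$S=C(u)u_n+S'(u,\dots,u_{n-1}),\qquad C(u)\text{ invertible},\quad n=2\ \text{ or }\ n\ge4 .$$
Invertibility excludes, for instance, symmetries of only one factor of a direct product. Since $F$ is homogeneous, the component of weight $n$ of $S$ is again a higher symmetry. We therefore always assume that $S$ is homogeneous of weight $n$.

**Remark.** Nothing is lost by requiring symmetries to be polynomial. Let $S$ be any smooth symmetry on a box in a jet space, with $S_*=\sum s_kD^k$. Linearizing the symmetry condition gives $\partial_F(S_*)-\partial_S(F_*)=[F_*,S_*]$. For $k\ge1$, the coefficient of $D^{k+2}$ expresses $Ds_k+[\alpha(u_1,\cdot),s_k]$ through $F$ and the $s_j$ with $j>k$. By descending induction this expression is a differential polynomial. If $s_k$ has order $m\ge1$, differentiation with respect to $u_{m+1}$ shows that $\partial s_k/\partial u_m$ is polynomial, so subtracting a polynomial lowers $m$. Hence all $s_k$ with $k\geq 1$ are polynomial, and so is $S$.

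**1.2. The connection.** Put $\nabla_ab=\partial_ab+\alpha(a,b)$. The torsion is $T(a,b)=\alpha(a,b)-\alpha(b,a)$, and the curvature is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. Modulo terms cubic in $u_x$,
$$\nabla_x^2u_x\equiv u_{xxx}+\alpha(u_{xx},u_x)+2\alpha(u_x,u_{xx}).$$
Thus (0.1) can be written in a unique way as
$$u_t=\nabla_x^2u_x+T(u_x,\nabla_xu_x)+\beta(u_x,u_x,u_x)\tag{1.1}$$
with $\beta$ symmetric and trilinear. A system of geometric type on $M$ is therefore the same thing as a connection $\nabla$ together with a tensor field $\beta$.

**1.3. The triple product.** We define tensor fields
$$\begin{aligned}
[a,b,c]&=(\nabla_cT)(a,b)-T(c,T(a,b))-R(a,b)c,\\
\Phi(c;a,b)&=R(c,T(a,b))-(\nabla_cR)(a,b).
\end{aligned}\tag{1.2}$$
Both are skew in $a,b$. The two Bianchi identities ([KN63, Ch. III, §5]) say that their cyclic sums vanish. The *triple product of the system* is
$$\sigma(a,b,c)=\{a,b,c\}=-\beta(a,b,c)+\tfrac13\big([a,b,c]+[c,b,a]\big).\tag{1.3}$$
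It is symmetric in $a,c$, and by the first Bianchi identity
$$\{a,b,c\}-\{b,a,c\}=[a,b,c],\qquad \{a,a,a\}=-\beta(a,a,a).\tag{1.4}$$
These properties characterize it: the difference of two such products is totally symmetric and has zero cubic form. We call the system *admissible* if

- **(J1)** $\sigma$ satisfies (0.3) at every point,
- **(J2)** $\nabla\sigma=0$,
- **(J3)** $\Phi=0$,
- **(J4)** $T(a,a^3)=0$ for all tangent vectors $a$.

**1.4. Parallel frames.** Let $u(x,t)$ be a solution. As in Hasimoto's transformation [Ha72], choose a frame $e$ along $u$ with $\nabla_xe=0$, and express all tensors in this frame. With $q=e^{-1}u_x$, we then have $\partial_x\Theta=\nabla_q\Theta$ for every tensor field $\Theta$. Put
$$A=e^{-1}\nabla_te-R(q,q_x),$$
$$\Psi(q)=(\nabla_q\beta)(q,q,q)-T(q,\beta(q,q,q)),\qquad \Omega(q)=R(q,\beta(q,q,q)).$$
The symmetric four-linear maps belonging to $\Psi$ and $\Omega$ are denoted by the same letters.

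**Proposition 1.5.** *We have*
$$q_t=q_{xxx}-3\{q,q,q_x\}+\Psi(q)-Aq,\qquad A_x=\Phi(q;q,q_x)+\Omega(q).\tag{1.5}$$

**Proof.** Let $v=e^{-1}u_t=q_{xx}+T(q,q_x)+\beta(q,q,q)$ and $A'=e^{-1}\nabla_te$. The definitions of torsion and curvature give
$$q_t=v_x-T(q,v)-A'q,\qquad A'_x=R(q,v).$$
Subtracting $\partial_x(R(q,q_x))=(\nabla_qR)(q,q_x)+R(q,q_{xx})$ from the second equation yields the formula for $A_x$. In the first equation the terms $T(q,q_{xx})$ cancel, and there remains
$$q_t=q_{xxx}+[q,q_x,q]+3\beta(q,q,q_x)+\Psi(q)-Aq .$$
By (1.3), the second and third terms add up to $-3\{q,q,q_x\}$. ∎

## 2. Resonances and necessary conditions

Throughout this chapter $S$ is a higher symmetry of order $n$. We let $k\in\{4,5\}$ and $[k]=\{1,\dots,k\}$. For indeterminates $\xi_1,\dots,\xi_k$ and $I\subset[k]$ we put
$$\xi_I=\sum_{i\in I}\xi_i,\qquad G_I=\xi_I^3-\sum_{i\in I}\xi_i^3,\qquad G=G_{[k]}.$$

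**Lemma 2.1.** *The polynomial $G$ is irreducible over $\mathbb C$. It divides no polynomial $c_0\xi_I^n-\sum_{i\in I}c_i\xi_i^n$ with $c_0\neq0$ and $|I|\ge2$.*

**Proof.** At a singular point of $G=0$ we have $\xi_i^2=\xi_{[k]}^2$ for all $i$. This leaves finitely many points of $\mathbb P^{k-1}$. A factorization of $G$ would give a singular set of dimension at least $k-3\ge1$, so $G$ is irreducible.

The second polynomial is non-zero, since it contains mixed monomials. If $I\ne[k]$, it omits a variable occurring in $G$ and is not a multiple of $G$.

Let $I=[k]$, and suppose that it vanishes on $G=0$. Take $\xi_i=\mu$, $\xi_j=-\mu$, $\xi_l=\zeta$ for distinct $i,j,l$, and set the other variables to zero. We get $c_l=c_0$ and $c_i+(-1)^nc_j=0$. Hence all $c_i$ are equal and $n$ is odd, so $n\ge5$.

With $\xi_0=-\xi_{[k]}$ and $p_m=\sum_{i=0}^k\xi_i^m$, our supposition now says that $p_1=p_3=0$ implies $p_n=0$. Let $\xi_0,\dots,\xi_4$ be the roots of $z^5-z^3-1$, and let $\xi_5=0$ if $k=5$. Then
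$$\sum_{m\ge1}\frac{p_m}{m}s^m=-\log(1-s^2-s^5)=\sum_{j\ge1}\frac{(s^2+s^5)^j}{j}.$$
Thus $p_1=p_3=0$ and $p_n>0$, a contradiction. ∎

**2.2. Formal superpositions of waves.** Fix a point $o\in M$ and a chart around it, and write $C=C(o)$. We extend scalars by commuting elements $\varepsilon_1,\dots,\varepsilon_k$ of square zero and put $\varepsilon_I=\prod_{i\in I}\varepsilon_i$.

Let $\mathcal A$ be the algebra of sums $f=\sum_If_I\varepsilon_I$, where $f_\emptyset\in\mathbb C$ and, for $I\neq\emptyset$, $f_I$ is a multilinear form in vector variables $a_i\in\mathbb C^N$, $i\in I$, with coefficients in $\mathbb C(\xi)$. It carries three commuting derivations:
$$(Df)_I=\xi_If_I,\qquad(\partial_tf)_I=\sum_{i\in I}\xi_i^3f_I,\qquad(\partial_\tau f)_I=\sum_{i\in I}\xi_i^nf_I(\dots,Ca_i,\dots).$$
Smooth functions are evaluated at $u\in\mathcal A^N$ with $u_\emptyset=o$ by their Taylor expansions, which terminate. The chain rule holds, so the computations of Chapter 1 remain valid over $\mathcal A$.

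The equation $\partial_tu=F(u)$ expresses $G_Iu_I$ through the $u_J$ with $J\subsetneq I$. Since $G_I\ne0$ for $|I|\ge2$, it has a unique solution of the form
$$u=o+\sum_i\xi_i^{-1}a_i\varepsilon_i+\sum_{|I|\ge2}u_I\varepsilon_I .$$
Similarly, dividing by the $\xi_I$, we find a unique frame $e$ with $e_\emptyset=\mathrm{id}$ and $De+\alpha(Du,\cdot)e=0$. Then $q_{\{i\}}=a_i$, and $q_\emptyset=0$, $A_\emptyset=0$. A tensor field, read in the frame $e$, has the expansion
$$\Theta=\Theta(o)+\sum_i\xi_i^{-1}(\nabla_{a_i}\Theta)(o)\,\varepsilon_i+\cdots .\tag{2.1}$$
The first equation of (1.5) becomes
$$G_Iq_I=W_I,\qquad W:=3\{q,q,Dq\}-\Psi(q)+Aq .\tag{2.2}$$
By the second equation, $A_I=0$ for $|I|\le2$. Consequently $q_I=0$ for $|I|=2$.

**Proposition 2.3.** *The coefficient $W_{[k]}$ vanishes at every point of the hypersurface $G=0$ at which it is regular.*

**Proof.** Let $w=\partial_\tau u-S(u)$. The linear part of $S$ at the constant $o$ is $CD^n$, so $w_I=0$ for $|I|\le1$. Moreover
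$$\partial_tw=F_*(\partial_\tau u)-S_*F=F_*w .$$
If $I$ is minimal with $w_I\ne0$, this gives $G_Iw_I=0$, which is impossible. Hence $\partial_\tau u=S(u)$.

Let $\mathcal O\subset\mathbb C(\xi)$ be the ring of fractions whose denominator is prime to $G$. We claim that all $u_I$ have coefficients in $\mathcal O$. By induction and the equation just proved, this holds for
$$\xi_I^n\,Cu_I-\sum_{i\in I}\xi_i^n\,u_I(\dots,Ca_i,\dots),\qquad |I|\ge2 .$$
The operator applied here to $u_I$ is a linear combination of commuting constant operators. Its determinant is therefore a product of polynomials $c_0\xi_I^n-\sum c_i\xi_i^n$, with $c_0,c_i$ eigenvalues of $C$. By Lemma 2.1 it is a unit of $\mathcal O$, and the claim follows.

The $\xi_I$, $I\neq\emptyset$, are also units of $\mathcal O$. So $e$ and $q$ have coefficients in $\mathcal O$, and $W_{[k]}=Gq_{[k]}$ vanishes on a dense subset of the irreducible hypersurface $G=0$. ∎

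**Theorem 2.4.** *A system of geometric type which has a higher symmetry is admissible.*

**Proof.** Step 1. *Conditions* (J2)–(J4). Take $k=4$. By (1.5), (2.1) and (2.2),
$$W_{[4]}=\sum_{(i,j,l,m)}\left(\frac{3\xi_m}{\xi_i}(\nabla_{a_i}\sigma)(a_j,a_l,a_m)+\frac{\xi_l\,\Phi(a_i;a_j,a_l)a_m}{\xi_i+\xi_j+\xi_l}\right)-24\,\Psi(a_1,\dots,a_4).$$
The sum runs over all permutations of $[4]$, and the tensors are taken at $o$.

For generic $\mu,\zeta$, the point $(0,\mu,-\mu,\zeta)$ is a smooth point of $G=0$, and the gradient of $G$ there is $3(\zeta^2,\zeta^2-\mu^2,\zeta^2-\mu^2,0)$. Hence there is a curve $\xi(s)$ in $G=0$, starting at this point, with initial velocity satisfying
$$\dot\xi_1=\mu^2-\zeta^2,\qquad\dot\xi_2+\dot\xi_3=\zeta^2 .$$
The only denominators which vanish at $s=0$ are $\xi_1$ and $\xi_1+\xi_2+\xi_3$. The latter has velocity $\mu^2$. At $s=0$, the sum of the numerators standing over it is
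$$\mu\big(\Phi(a_1;a_3,a_2)+\Phi(a_3;a_1,a_2)-\Phi(a_1;a_2,a_3)-\Phi(a_2;a_1,a_3)\big)a_4 .$$
By the second Bianchi identity this equals $-3\mu\,\Phi(a_1;a_2,a_3)a_4$.

Now multiply $W_{[4]}(\xi(s))=0$ by $s/3$ and let $s\to0$. With $\sigma'=\nabla_{a_1}\sigma$ we obtain
$$\frac{\zeta\big(\sigma'(a_2,a_3,a_4)+\sigma'(a_3,a_2,a_4)\big)+\mu\,v}{\mu^2-\zeta^2}-\frac{\Phi(a_1;a_2,a_3)a_4}{\mu}=0,$$
where the vector $v$ does not depend on $\mu,\zeta$. The functions $\zeta/(\mu^2-\zeta^2)$, $\mu/(\mu^2-\zeta^2)$ and $1/\mu$ are linearly independent. Thus $\Phi=0$, and $\sigma'$ is skew in its first two arguments. It is also symmetric in its outer arguments, so it vanishes. The formula for $W_{[4]}$ now shows that $\Psi=0$.

Since $o$ was arbitrary, (J2) and (J3) hold. By (1.4) we have $\nabla\beta=0$, and then $\Psi=0$ is (J4).

Step 2. *Condition* (J1). Take $k=5$. By Step 1, $\sigma$ is constant in the frame $e$, $\Psi=0$ and $DA=\Omega(q)$. For vectors $b_1,b_2,b_3$ to which frequencies $\eta_1,\eta_2,\eta_3$ are assigned, write
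$$\langle b_1,b_2,b_3\rangle=(\eta_1+\eta_3)\{b_1,b_2,b_3\}+(\eta_2+\eta_3)\{b_2,b_1,b_3\}+(\eta_1+\eta_2)\{b_1,b_3,b_2\}.$$
This is the sum of $\eta_l\{b_i,b_j,b_l\}$ over all permutations. We assign the frequency $\xi_J$ to $q_J$. Then (2.2) gives
$$q_{\{i,j,l\}}=\frac{\langle a_i,a_j,a_l\rangle}{(\xi_i+\xi_j)(\xi_j+\xi_l)(\xi_i+\xi_l)},$$
$$\tfrac13W_{[5]}=\sum_{l<m}\langle q_{[5]\setminus\{l,m\}},a_l,a_m\rangle+8\sum_m\frac{\Omega\big((a_i)_{i\ne m}\big)a_m}{\xi_{[5]}-\xi_m}.$$

At a generic point $(\mu,-\mu,\nu,-\nu,\zeta)$ of this form on $G=0$, the gradient of $G$ is $3(\zeta^2-\mu^2,\zeta^2-\mu^2,\zeta^2-\nu^2,\zeta^2-\nu^2,0)$. So we may choose a curve in $G=0$ starting there with
$$\dot\xi_1+\dot\xi_2=\nu^2-\zeta^2,\qquad\dot\xi_3+\dot\xi_4=\zeta^2-\mu^2 .$$
The denominators vanishing at $s=0$ are $\xi_1+\xi_2$, $\xi_3+\xi_4$ and their sum. Put
$$r_{\mu,\zeta}(a,b)=\frac{L(a,b)}{\zeta-\mu}+\frac{L(b,a)}{\zeta+\mu},\qquad r_{12}(\eta)=r_{\mu,\eta}(a_1,a_2),\quad r_{34}(\eta)=r_{\nu,\eta}(a_3,a_4).$$
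For the frequencies $(\mu,-\mu,\zeta)$ we have $\langle a,b,c\rangle=(\zeta^2-\mu^2)\,r_{\mu,\zeta}(a,b)c$. In particular, as $s\to0$,
$$s\,q_{\{1,2,l\}}\to\frac{r_{12}(\xi_l)a_l}{\nu^2-\zeta^2},\qquad s\,q_{\{3,4,l\}}\to\frac{r_{34}(\xi_l)a_l}{\zeta^2-\mu^2}.$$
Six terms of the first sum in $W_{[5]}$ and one term of the second contribute to the limit of $sW_{[5]}/3$. Since $a_5$ is arbitrary, Proposition 2.3 yields
$$\begin{aligned}
0={}&[r_{12}(\zeta),r_{34}(\zeta)]-r_{\nu,\zeta}(r_{12}(\nu)a_3,a_4)-r_{\nu,\zeta}(a_3,r_{12}(-\nu)a_4)\\
&+r_{\mu,\zeta}(r_{34}(\mu)a_1,a_2)+r_{\mu,\zeta}(a_1,r_{34}(-\mu)a_2)+\frac{8\,\Omega(a_1,\dots,a_4)}{\nu^2-\mu^2}.
\end{aligned}$$
This is an identity of rational functions in $\mu,\nu,\zeta$. Its residue at $\zeta=\nu$ is
$$[r_{12}(\nu),L(a_3,a_4)]=L(r_{12}(\nu)a_3,a_4)+L(a_3,r_{12}(-\nu)a_4).$$
At $\nu=\mu$, the residues of $r_{12}(\nu)$ and $r_{12}(-\nu)$ are $L(a_1,a_2)$ and $-L(a_2,a_1)$. Taking this second residue gives exactly (0.3). ∎

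## 3. Lie algebras associated to Jordan triple systems

**3.1. The universal three-graded Lie algebra.** We recall the universal form of the Tits–Kantor–Koecher construction (cf. [CS14]). Let $V$ be a Jordan triple system and let $V^\pm$ be two copies of $V$. Let $\mathfrak l_0'$ be the quotient of $V\otimes V$ by the span of all elements
$$\{a,b,a\}\otimes b-a\otimes\{b,a,b\}.\tag{3.1}$$
Then $\mathfrak l'=V^+\oplus\mathfrak l'_0\oplus V^-$ is a Lie algebra in which $V^\pm$ are abelian and
$$[a^+,b^-]=a\otimes b,\qquad[a\otimes b,c^+]=\{a,b,c\}^+,\qquad[a\otimes b,c^-]=-\{b,a,c\}^- .$$
The bracket on $\mathfrak l_0'$ is induced by its action on $V^+\otimes V^-$. The linearization of (3.1) makes this bracket skew, and the Jacobi identity comes from (0.3) and the symmetry of the product.

We adjoin an element $E$ acting by $\pm1$ on $V^\pm$ and by $0$ on $\mathfrak l'_0$, and put $\mathfrak l=\mathfrak l'\oplus\mathbb KE$, $\mathfrak l_0=\mathfrak l'_0\oplus\mathbb KE$. The group $H=\operatorname{Aut}(V)$ acts on $\mathfrak l$ and fixes $E$. It commutes with the involutive automorphism
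$$\theta:\quad a^\pm\mapsto a^\mp,\qquad a\otimes b\mapsto-b\otimes a,\qquad E\mapsto-E .$$

**3.2. The algebras $\mathfrak g$ and $\hat{\mathfrak g}$.** Let $\mathfrak g$ be the fixed algebra of $\theta$. We identify $a\in V$ with $a^++a^-\in\mathfrak g$. Then $\mathfrak g=V\oplus\mathfrak g_0$, and $a\wedge b\mapsto[a,b]=(1+\theta)(a\otimes b)$ identifies $\mathfrak g_0$ with
$$\textstyle\bigwedge^2V\big/\operatorname{span}\big(\{a,b,a\}\wedge b-a\wedge\{b,a,b\}\big).\tag{3.2}$$
In $\mathfrak g$ we have
$$[[a,b],c]=\{a,b,c\}-\{b,a,c\},\qquad[a,a^3]=0 .\tag{3.3}$$
Let $\mathfrak h=\operatorname{der}(V)$ be the Lie algebra of $H$, and form the semidirect product
$$\hat{\mathfrak g}=\mathfrak g\rtimes\mathfrak h=V\oplus\mathfrak g_0\oplus\mathfrak h .$$
For $w\in\mathfrak g_0$ we write $\bar w=\operatorname{ad}(w)|_V\in\mathfrak h$.

**Proposition 3.3.** *A linear map from $V$ to a Lie algebra which respects the relations* (3.3) *extends uniquely to a homomorphism of $\mathfrak g$.*

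**Proof.** We omit the map from the notation and compute in the target. Put
$$p=[\{a,b,a\},b]-[a,\{b,a,b\}],\qquad p'=[\{a,a,b\},b]-[a,\{a,b,b\}].$$
The part of bidegree $(2,2)$ of $[a+b,(a+b)^3]=0$ is $-p-2p'=0$. On the other hand,
$$0=[[a,b],[a,b]]=[[[a,b],a],b]+[a,[[a,b],b]]=p-p' .$$
Hence $p=0$, and by (3.2) the map extends linearly to $\mathfrak g$, preserving brackets of two elements of $V$. It preserves brackets of $\mathfrak g_0$ with $V$ by (3.3), and brackets within $\mathfrak g_0$ by the Jacobi identity. ∎

## 4. The classification

**4.1. Frame bundles.** Suppose that $M$ carries a connection and a parallel field of triple products isomorphic to $V$. The isomorphisms $e:V\to T_uM$ form a principal $H$-bundle $\pi:P\to M$, and the connection reduces to $P$.

For $a\in V$ let $X_a$ be the horizontal vector field with $d\pi(X_a(e))=e(a)$. For $Z\in\mathfrak h$ let $X_Z$ be the fundamental vector field. Tensor fields become functions on $P$, on which $X_c$ acts as $\nabla_c$. The structure equations ([KN63, Ch. III]) read
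$$[X_Z,X_{Z'}]=X_{[Z,Z']},\qquad[X_Z,X_a]=X_{Za},\qquad[X_a,X_b]=-X_{T(a,b)}-X_{R(a,b)}.\tag{4.1}$$
Bracketing the last equation with $X_c$ and using (1.2), we find
$$[[X_a,X_b],X_c]=X_{[a,b,c]}-X_{\Phi(c;a,b)}.\tag{4.2}$$

A *Jordan datum* is a pair $(V,\mathfrak k)$, where $V$ is a Jordan triple system and $\mathfrak k$ is a subalgebra of $\hat{\mathfrak g}$ such that, as vector spaces,
$$\hat{\mathfrak g}=\mathfrak k\oplus V\oplus\mathfrak h .$$
An isomorphism of data is an isomorphism of triple systems which carries one subalgebra onto the other.

**Proposition 4.2.** *For an admissible system, $X$ extends to a homomorphism from $\hat{\mathfrak g}$ to the vector fields on $P$. For $e\in P$, the isotropy algebra $\mathfrak k_e=\{w:X_w(e)=0\}$ defines a Jordan datum. It is spanned by the elements*
$$[a,b]+T(a,b)+R(a,b),\qquad a,b\in V,\tag{4.3}$$
*where $T$ and $R$ are evaluated at $e$.*

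**Proof.** By (4.2), (1.4) and (J3), $X$ respects the first relation of (3.3).

For fixed $a\in V$, the function $T(a,a^3)$ vanishes on $P$ by (J4). Applying $X_c$, we get $(\nabla_cT)(a,a^3)=0$. Hence (1.2) and (1.4) give
$$R(a,a^3)=L(a^3,a)-L(a,a^3).$$
This is zero by (0.3), taken with all variables equal to $a$. Thus $[X_a,X_{a^3}]=0$. By Proposition 3.3, $X$ extends to $\mathfrak g$, and by (4.1) to $\hat{\mathfrak g}$.

Evaluation at $e$ maps $V\oplus\mathfrak h$ bijectively onto $T_eP$, so $\mathfrak k_e$ is a complement of $V\oplus\mathfrak h$. The elements (4.3) lie in $\mathfrak k_e$ by (4.1). They span it because their projections span $\mathfrak g_0$. ∎

**Theorem 4.3.** (Classification) *Assign to the germ at $o$ of an admissible system the datum $(T_oM,\mathfrak k_{\mathrm{id}})$. This is a bijection between germs of admissible systems, up to point transformations, and Jordan data, up to isomorphism.*

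**Proof.** The assignment is clearly compatible with isomorphisms.

Step 1. *Surjectivity.* Let $(V,\mathfrak k)$ be given. Choose a Lie group $\hat G$ with Lie algebra $\hat{\mathfrak g}$ and a local subgroup $K$ with Lie algebra $\mathfrak k$. Let $P_0=K\backslash\hat G$ be the local coset space. Left invariant vector fields descend to $P_0$ and define an action $X$ of $\hat{\mathfrak g}$, with isotropy algebra $\mathfrak k$ at the base point $o$. Near $o$, evaluation of $X$ maps $V\oplus\mathfrak h$ bijectively onto each tangent space.

Let $M$ be a small transversal to the $\mathfrak h$-orbits through $o$. Integrating the action of $\mathfrak h$, we identify a neighborhood of $o$ in $P_0$ with $M\times H_1$, where $H_1$ is a connected identity neighborhood in $H$. Let $\pi$ be the projection onto $M$, and define frames of $M$ by
$$f(p):V\to T_{\pi(p)}M,\qquad a\mapsto d\pi(X_a(p)).$$
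The relation $[X_Z,X_a]=X_{Za}$ gives $f(u,h)=f(u,1)\circ h$. Thus $f$ identifies $M\times H_1$ with an open subset of an $H$-structure $P$ on $M$. The same relation shows that the distribution spanned by the $X_a$ is invariant under $\mathfrak h$. It therefore defines a connection on $P$, whose standard horizontal fields are the $X_a$.

The product of $V$ defines a parallel tensor field $\tilde\sigma$ on $M$. Define the symmetric tensor $\beta$ by $\beta(a,a,a)=-\tilde\sigma(a,a,a)$, and consider the system (1.1). Comparing (4.1) and (4.2) with (3.3), we obtain
$$\Phi=0,\qquad[a,b,c]=\tilde\sigma(a,b,c)-\tilde\sigma(b,a,c),\qquad T(a,\tilde\sigma(a,a,a))=0 .$$
By the characterization (1.4), $\tilde\sigma$ is the triple product of the system. So the system is admissible, and its datum is $(V,\mathfrak k)$.

Step 2. *Injectivity.* Suppose that two germs have the same datum. Their bundles $P,P'$ carry transitive infinitesimal actions of $\hat{\mathfrak g}$ with the same isotropy algebra at the base frames. The orbit maps of the corresponding local group actions identify both, near these frames, with $P_0$. We obtain a local diffeomorphism $P\to P'$ preserving all fields $X_w$.

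As it preserves the $X_Z$, it covers a local diffeomorphism $\varphi:M\to M'$. As it preserves the $X_a$, it is given by $e\mapsto d\varphi\circ e$ and respects the connections. Hence $\varphi$ preserves $\nabla$ and $\sigma$, and therefore the system. ∎

Thus $M$ is locally the double coset space $K\backslash\hat G/H$. The isotropy algebras at nearby points of $P$ are conjugate in $\hat{\mathfrak g}$, and those in one fiber are conjugate under $H$. In particular, the isomorphism class of the Lie algebra $\mathfrak k_e$ does not depend on $e$.

## 5. Commuting flows and conservation laws

**5.1. The Lax operator.** Let $\mathcal R$ be the algebra of polynomials in variables $q=q_0,q_1,q_2,\ldots\in V$, with $Dq_j=q_{j+1}$. We give $q_j$ the weight $j+1$. We work in $(\mathfrak l\otimes\mathcal R)((\lambda^{-1}))$, extended by the derivations of $\mathcal R$, and put
$$U=\lambda E+q=\lambda E+q^++q^- .$$
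The *value at $0$* of a series is obtained by setting all $q_j=0$. Lemma 5.2 and Section 5.3 follow [DS85]. We include the arguments because $\mathfrak l$ need not be semisimple.

**Lemma 5.2.**

(i) *A series which commutes with $D+U$ and has value $0$ at $0$ is zero.*

(ii) *There is a unique series $Y=E+\sum_{j\ge1}Y_j\lambda^{-j}$ which commutes with $D+U$ and has value $E$ at $0$. The coefficient $Y_j$ is $H$-equivariant, has weight $j$, and satisfies $\theta Y_j=(-1)^{j+1}Y_j$.*

**Proof.** (i) The part $Y'$ of lowest degree in the $q_j$ satisfies $DY'+\lambda[E,Y']=0$. Its components in $V^\pm$ vanish, as one sees from the highest power of $\lambda$. Its component in $\mathfrak l_0$ is killed by $D$ and has positive degree, so it vanishes too.

(ii) We look for $Z=\sum_{j\ge1}Z_j\lambda^{-j}$, with $Z_j\in(V^+\oplus V^-)\otimes\mathcal R$ vanishing at $0$, such that
$$e^{\operatorname{ad}Z}(D+U)=D+\lambda E+h$$
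and $h$ has values in $\mathfrak l_0$. The coefficient of $\lambda^{-j}$ in $h$ is $[Z_{j+1},E]$ plus a differential expression in $q,Z_1,\dots,Z_j$. Since $\operatorname{ad}E$ is invertible on $V^+\oplus V^-$, the $Z_j$ can be chosen successively. As $E$ commutes with $D+\lambda E+h$, the series $Y=e^{-\operatorname{ad}Z}E$ is as required.

Uniqueness follows from (i). The remaining claims follow from uniqueness, applied to the action of $H$, to the scaling $(q_j,\lambda)\mapsto(c^{j+1}q_j,c\lambda)$, and to the series $-\theta Y(-\lambda)$. ∎

**5.3. The modified KdV hierarchy.** The equation for $Y$ is the recursion
$$[E,Y_{j+1}]+DY_j+[q,Y_j]=0 .\tag{5.1}$$
Its components in $V^\pm$ determine those of $Y_{j+1}$, and its component in $\mathfrak l_0$ determines that of $Y_j$. Using $[q,q^3]=0$, we get
$$Y_1=q,\qquad Y_2=-q_1^++q_1^--[q^+,q^-],\qquad Y_3=q_2-q^3-[q,q_1].\tag{5.2}$$
In general, the linear part of $Y_j$ is $(-1)^{j-1}q_{j-1}^++q_{j-1}^-$.

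Let $n$ be odd. Then $Y_n$ has values in $\mathfrak g$. By (5.1), $DY_n+[q,Y_n]$ has values in $\mathfrak g\cap(V^+\oplus V^-)=V$. So there is a derivation $\partial_n$ of $\mathcal R$, commuting with $D$, such that
$$\partial_nq=DY_n+[q,Y_n].$$
We have $\partial_1=D$ and $\partial_3q=q_3-3\{q,q,q_1\}$.

Let $U_n=(\lambda^nY)_+$, where the subscript denotes the polynomial part in $\lambda$. By (5.1) we have the zero curvature representation
$$[\partial_n+U_n,\,D+U]=0 .\tag{5.3}$$
It follows that $\partial_nY+[U_n,Y]$ commutes with $D+U$. By Lemma 5.2(i) it vanishes. For odd $m,n$ this implies
$$\partial_mU_n-\partial_nU_m+[U_m,U_n]=[U_m-\lambda^mY,\;U_n-\lambda^nY]_+=0 .$$
Hence $[\partial_m,\partial_n]=[\partial_m+U_m,\partial_n+U_n]$. By (5.3) this derivation commutes with $D+U$, so it kills $q$. Setting $\lambda=0$ in the last display, we conclude that
$$[\partial_m,\partial_n]=0,\qquad\partial_mY_n-\partial_nY_m+[Y_m,Y_n]=0 .\tag{5.4}$$

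**Theorem 5.4.** *For a system of geometric type the following are equivalent:*

(i) *It has a higher symmetry.*

(ii) *It is admissible.*

(iii) *It is the member of order three of a sequence of pairwise commuting systems*
$$u_{t_n}=u_n+S'_n(u,\dots,u_{n-1}),\qquad n=1,3,5,\dots,$$
*which are given by differential polynomials of weight $n$ and are defined on all of $M$.*

**Proof.** The implication (iii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (ii) is Theorem 2.4.

Assume (ii). Let $\mathcal P$ be the algebra of polynomials in the $q_j$ whose coefficients are functions on $P$. Using Proposition 4.2, we define derivations of $\mathcal P$ by
$$\tilde\partial_n=\partial_n+X_{Y_n},\qquad n\text{ odd}.$$
Since $X$ is a homomorphism, (5.4) gives
$$[\tilde\partial_m,\tilde\partial_n]=[\partial_m,\partial_n]+X_{\partial_mY_n-\partial_nY_m+[Y_m,Y_n]}=0 .$$

The group $H$ acts by $(e,q_j)\mapsto(e\circ h,h^{-1}q_j)$. The $\tilde\partial_n$ are invariant, because $X$ and $Y$ are equivariant. The jet of a curve in $M$ is determined by $u$ and the vectors $\nabla_x^ju_x$, which can be prescribed freely. Hence the substitution
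$$u=\pi(e),\qquad\nabla_x^ju_x=e(q_j)$$
identifies the differential polynomials, over any open subset of $M$, with the $H$-invariant elements of $\mathcal P$. Differentiation along a curve with a parallel frame shows that $\tilde\partial_1=D+X_q$ corresponds to the total derivative.

Thus the $\tilde\partial_n$ restrict to commuting evolution systems on $M$, namely $u_{t_n}=d\pi(X_{Y_n})$. They have the form stated in (iii), since $Y_n$ has weight $n$ and linear part $q_{n-1}$. Finally, $d\pi(X_{[a,b]})=-T(ea,eb)$ by (4.1), so (5.2) gives
$$u_{t_3}=\nabla_x^2u_x-\{u_x,u_x,u_x\}+T(u_x,\nabla_xu_x).$$
This is (1.1). ∎

We call such systems *integrable*. By Theorems 4.3 and 5.4, their germs are classified by Jordan data.

**Theorem 5.5.** *If the Jordan triple system $V$ of an integrable system is spanned by $\{V,V,V\}$, then the system has infinitely many conservation laws. This holds in particular if $V$ is simple.*

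**Proof.** Let $\kappa$ be the Killing form of $\mathfrak l$, and put $\kappa_V(a,b)=\kappa(a^+,b^-)$. This form is symmetric, because $\kappa$ is $\theta$-invariant.

We claim that $\kappa_V\ne0$. Otherwise, by the grading, $V^\pm$ would lie in the kernel of $\kappa$, and so would the ideal $\mathfrak l'$ which they generate. By Cartan's criterion $\mathfrak l'$ would be solvable. But our hypothesis says that $\mathfrak l'$ is perfect, and it is non-zero.

Differentiating (5.3) with respect to $\lambda$ gives $D\dot U_n+[U,\dot U_n]=-[E,U_n]$, where $\dot U_n=\partial U_n/\partial\lambda$. Therefore
$$D\,\kappa(\dot U_n,Y)=-\kappa([E,U_n],Y)=-\kappa(E,[U_n,Y])=\partial_n\,\kappa(E,Y).$$
The coefficients of $\kappa(\dot U_n,Y)$ and $\kappa(E,Y)$ are $H$-invariant, so they are differential polynomials on $M$. Thus the densities $\rho_m=\kappa(E,Y_{m+1})$ are conserved by all flows of the hierarchy.

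Let $m$ be odd. We have $\kappa(E,V^\pm)=0$ and $\kappa(E,[a^+,b^-])=\kappa_V(a,b)$. By (5.1), the quadratic part of $D\rho_m$ is $-2\kappa_V(q,q_m)$. Hence $\rho_m$ begins with the quadratic part
$$-\sum_{j=0}^{m-1}(-1)^j\kappa_V(q_j,q_{m-1-j}).$$
In the Taylor expansion at a constant curve, $q_j$ has linear part $u_{j+1}$. So the variational derivative of $\rho_m$ has linear part $2m\,\kappa_V(u_{m+1},\cdot)$. These expressions are linearly independent. As variational derivatives vanish on $\operatorname{im}D$, the $\rho_m$ are independent modulo $\operatorname{im}D$. ∎

## 6. Systems without torsion

Let $T=0$. Then $[a,b,c]=-R(a,b)c$, condition (J3) reads $\nabla R=0$, and (J4) is empty. The tensor called $\sigma$ in [MS20] is the negative of ours, and the hypotheses of [MS20, Conjecture 1] are precisely (J1)–(J3). The conjecture is formulated in local coordinates, and the next theorem proves it.

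**Theorem 6.1.** *A torsion-free admissible system on a simply connected manifold has infinitely many local symmetries and infinitely many local conservation laws.*

**Proof.** The symmetries are given by Theorem 5.4. By Theorem 5.5 we may assume that $\{V,V,V\}$ does not span $V$.

The covectors annihilating all triple products then form a non-zero parallel subbundle of $T^*M$. It is flat, since $R(a,b)c=\{b,a,c\}-\{a,b,c\}$. So it has a non-zero parallel section. This one-form is closed because $T=0$, hence it equals $df$ for some function $f$. Applying $df$ to (1.1) gives $f_t=f_{xxx}$.

The densities $(D^jf)^2$, $j\geq1$, are therefore conserved. Their variational derivatives $2(-1)^j(D^{2j}f)\,df$ are linearly independent. ∎

**6.2. The quasi-inverse.** In a Jordan triple system $V$, put $Q(a)b=\frac12\{a,b,a\}$. The *Bergman operator* and, where it is invertible, the *quasi-inverse* are
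$$B(a,b)=\mathrm{id}-L(a,b)+Q(a)Q(b),\qquad a^b=B(a,b)^{-1}(a-Q(a)b).$$
We need the addition formulas ([Lo75, §3])
$$\begin{aligned}
B(a,b+c)&=B(a,b)B(a^b,c),&a^{b+c}&=(a^b)^c,\\
B(a+c,b)&=B(c,b^a)B(a,b),\qquad&(a+c)^b&=a^b+B(a,b)^{-1}c^{(b^a)}.
\end{aligned}$$
For $u$ near $0$ write $B=B(u,u)$ and $y=u^u$. Differentiating these formulas at $c=0$ gives
$$\partial_ay=B^{-1}a+Q(y)a,\qquad\partial_aB=-BL(y,a)-L(a,y)B .\tag{6.1}$$
The set on which $B(u,u)$ is invertible is the standard chart of the symmetric space associated to $V$ ([Be00], [BN05, Section 6.2 and Theorem 6.3]). We write our systems in this chart. Equations of the same shape, with other functions in place of $y$, occur in [SS96].

**Theorem 6.3.** (Normal form) *For every Jordan triple system $V$, Equation* (0.2) *defines a torsion-free integrable system near $0\in V$. Every germ of a torsion-free integrable system is equivalent to such a germ, and $V$ is unique up to isomorphism.*

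**Proof.** Consider the torsion-free connection $\nabla_a=\partial_a+L(a,y)$ and the tensor field $\tilde\sigma(b,c,d)=\{b,B^{-1}c,d\}$. Here braces denote the fixed product of $V$. By (0.3) and (6.1),
$$(\nabla_a\tilde\sigma)(b,c,d)=\big\{b,\big(\partial_a(B^{-1})-L(y,a)B^{-1}-B^{-1}L(a,y)\big)c,d\big\}=0 .$$
Antisymmetrizing (0.3) gives
$$[L(a,y),L(b,y)]=L(a,Q(y)b)-L(b,Q(y)a).$$
Consequently
$$R(a,b)=L(b,\partial_ay)-L(a,\partial_by)+[L(a,y),L(b,y)]=L(b,B^{-1}a)-L(a,B^{-1}b).$$
By (1.4), $\tilde\sigma$ is the triple product of the system $u_t=\nabla_x^2u_x-\tilde\sigma(u_x,u_x,u_x)$. It is parallel and is a Jordan product at $0$, and $R$ is parallel as well. So the system is admissible.

Written out with the help of (6.1), the system is
$$u_t=u_{xxx}+3\{u_x,y,u_{xx}\}+\{u_x,Q(y)u_x,u_x\}+\{u_x,y,\{u_x,y,u_x\}\}.$$
Since $L(\{a,y,a\},y)=L(a,\{y,a,y\})$ by (0.3), this is (0.2).

Conversely, if $T=0$, then (4.3) shows that
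$$\mathfrak k=\{w-\bar w:\ w\in\mathfrak g_0\}.\tag{6.2}$$
Thus the datum is determined by $V$, and Theorem 4.3 applies. ∎

## 7. Systems with torsion

**7.1. Flat systems.** If $R=0$, then $\mathfrak k\subset\mathfrak g$ by (4.3). Conversely, suppose that $\mathfrak k\subset\mathfrak g$. Since $\mathfrak g$ is an ideal of $\hat{\mathfrak g}$, it contains all conjugates of $\mathfrak k$, and the germ is flat.

Flat integrable germs therefore correspond to subalgebras $\mathfrak k$ with $\mathfrak g=\mathfrak k\oplus V$. A decomposition into a subalgebra and a Lie triple system is the infinitesimal form of a local Bol loop. This explains the appearance of Bol loops in [So20].

**7.2. Irreducible systems.** A system is *reducible* if, in some chart, a proper non-empty subset of the unknowns satisfies a closed subsystem. By (1.2) and (1.3), the differential of the projection onto these unknowns is then a homomorphism of triple products. So an integrable system with simple $V$ is irreducible.

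**Proposition 7.3.** *Let $\mathbb K=\mathbb C$ and $N\ge3$. There is a family of irreducible integrable systems with $N$ components, indexed by real $\mu>0$, for which neither $T$ nor $R$ vanishes identically. No two of them are locally equivalent.*

**Proof.** Take $V=\mathbb C^N$ with
$$\{a,b,c\}=(a|b)c+(c|b)a,$$
where $(\cdot|\cdot)$ is the standard symmetric form. This Jordan triple system is simple, and $\mathfrak h=\mathfrak{so}_N$. The relations in (3.2) are trivial, and $w\mapsto\bar w$ is an isomorphism $\mathfrak g_0\to\mathfrak h$. Hence
$$\mathfrak g_0\rtimes\mathfrak h\to\mathfrak h\times\mathfrak h,\qquad w+Z\mapsto(\bar w+Z,Z)$$
is an isomorphism which takes $\mathfrak h$ onto the diagonal.

Choose a triangular decomposition $\mathfrak h=\mathfrak n_+\oplus\mathfrak t\oplus\mathfrak n_-$ and put
$$\mathfrak k_\mu=(\mathfrak n_+\times\mathfrak n_-)\oplus\{((1+\mu)h,\mu h):h\in\mathfrak t\}.$$
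This is a solvable subalgebra complementary to the diagonal, so $(V,\mathfrak k_\mu)$ is a Jordan datum. Its second projection is non-zero, so $R\ne0$. It differs from the algebra (6.2), which is $0\times\mathfrak h$, so $T$ does not vanish identically.

The non-zero weights of the adjoint representation of $\mathfrak k_\mu$ are $(1+\mu)\chi$ and $-\mu\chi$, where $\chi$ runs over the positive roots. The ratios of distinct proportional weights are $-\mu/(1+\mu)$ and its inverse. Thus the Lie algebra $\mathfrak k_\mu$ determines $\mu$. Its isomorphism class is the same at all points of $M$, and the last claim follows. ∎

**7.4. Remark on conservation laws.** Theorem 6.1 shows that torsion-free integrable systems have conservation laws of arbitrarily high order. This can fail in the presence of torsion.

Let $V=\mathbb K^2$ with zero product and basis $a,b$. The line spanned by $[a,b]+\mathrm{id}_V$ is a Jordan datum. The corresponding integrable system has $R(a,b)=\mathrm{id}$ at $o$, so it has no non-zero parallel bilinear form.

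Suppose that a conserved density has a variational derivative $\psi$ of order $m\ge2$. Linearizing $\partial_F\psi+F_*^\dagger\psi=0$ shows that the operator
$$\partial_F(\psi_*)+\psi_*F_*+F_*^\dagger\psi_*$$
has order at most $3$. Its coefficient of $D^{m+2}$ therefore vanishes. For $g=\partial\psi/\partial u_m$ this says
$$Dg=g\,\alpha(u_1,\cdot)+\alpha(u_1,\cdot)^\dagger g .$$
Hence $g$ depends only on $u$ and is a non-zero parallel bilinear form, a contradiction. So the variational derivatives of all conserved densities have order at most one.

## 8. Prospects

**8.1. Terms of lower weight.** Adding a term $J(u)u_x$ to (0.1) leads to a class which contains the Jordan KdV systems and anisotropic Landau–Lifshitz flows. The resonance polynomials then cease to be homogeneous. We have not determined which Jordan data admit integrable deformations of this kind.

**8.2. Hyperbolic systems.** One motivation given in [MS20] for studying (0.1) is that such flows occur as symmetries of systems $u_{xy}=\Gamma(u)(u_x,u_y)$. It remains to decide which Jordan data arise in this way.
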